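\documentclass{elsart}
\usepackage{amsmath,amssymb}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Deff}[The]{Definition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Cor}[The]{Corollary}

\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\vp}{\varphi}
\newcommand{\bS}{{\bf \Sigma}^0}
\newcommand{\bP}{{\bf \Pi}^0}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\ZFm}{\mathrm{ZF}^-}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\noi}{\noindent}
\newcommand{\proo}{\noi {\bf Proof.} }
\newcommand{\ep}{\hfill $\square$}

\begin{document}
\begin{frontmatter}
\title{\bf THE BOREL RANKS AND THE LENGTH OF THE WADGE HIERARCHY OF OMEGA CONTEXT FREE LANGUAGES}
\author{Claude}
\date{Autonomous unpublished manuscript}

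\begin{abstract}
\noi We determine the Borel ranks of omega context free languages ($\om$-CFL), or equivalently of effective analytic sets. A countable ordinal $\alpha\geq1$ is such a rank iff the set of well-orderings of $\om$ of type less than $\alpha$ is $\Si^1_2$. It follows that these ranks have gaps below their supremum, the ordinal $\gamma^1_2$ of Kechris, Marker and Sami. The first gap begins at the least $\Pi^1_2$-reflecting ordinal. We then compute the exact length of the Wadge hierarchy of Borel $\om$-CFL. If $\om_1^L=\om_1$ it is the Veblen ordinal $\vp_{\gamma^1_2}(1)$. If $0^\sharp$ exists it is the least ordinal which is not $\Si_2$-definable in $L_{\om_1}$. Both statements are cases of a single theorem of ZFC. These results answer questions of Finkel. Finally we refute a conjecture of Finkel and Lecomte on the Borel ranks of $\om$-powers.
\end{abstract}
\end{frontmatter}

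\section{Introduction}

The topological classification of the $\om$-languages accepted by finite automata has long been complete. They are boolean combinations of $G_\delta$ sets \cite{la}, and their Wadge hierarchy has length $\om^\om$ \cite{wag}. For deterministic pushdown automata this length is $\om^{(\om^2)}$ \cite{dupcf}.

Lescow and Thomas \cite{lt} asked about the non deterministic case, that of omega context free languages ($\om$-CFL). Finkel found $\om$-CFL of every finite Borel rank \cite{fin01}, and then non Borel ones \cite{fin03}. The paper \cite{fin03} ends with two problems. The first concerns the infinite Borel ranks of $\om$-CFL. The second is to find the exact length of the Wadge hierarchy of Borel $\om$-CFL.

Finkel later gave examples of infinite rank and asked for the set of all ranks \cite{fininf}. He obtained the lower bound $\varepsilon_\om$ for the length in \cite{finlen}. Then he proved in \cite{fin06} that Borel $\om$-CFL have the same Wadge degrees as the Borel sets in the lightface class $\Si^1_1$. By a theorem of Kechris, Marker and Sami \cite{kms}, the supremum of their ranks is therefore a large countable ordinal called $\gamma^1_2$. Carl, Schlicht and Welch \cite{csw} showed that $\gamma^1_2$ is the supremum of the ordinals which are $\Si_2$-definable in the level $L_{\om_1}$ of the constructible universe. As far as we know, neither the set of ranks nor the length has been determined. In particular it is recorded as unknown in \cite{fin06,finsur} whether every non null ordinal below $\gamma^1_2$ is a rank.

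We solve both problems. We first prove that a countable ordinal $\alpha\geq1$ is the Borel rank of an $\om$-CFL iff the well-orderings of $\om$ of type less than $\alpha$ form a $\Si^1_2$ set. We deduce in ZFC that the ranks have gaps below $\gamma^1_2$. The first missing ordinal is the least $\Pi^1_2$-reflecting ordinal of Richter and Aczel \cite{ra}. The set of ranks has order type $\rho$, the least ordinal which is not $\Si_2$-definable in $L_{\om_1}$. We also find the exact degree of the problem whether an $\om$-CFL is Borel, which was shown to be undecidable in \cite{fin03} and $\Pi^1_2$-hard in \cite{fin09}.

We then turn to the Wadge hierarchy. Let $\bar\gamma$ be the order type of the set of ordinals which are $\Si_2$-definable in $L_{\om_1}$, and let $\vp_\alpha$ be the Veblen functions. We prove that the Wadge hierarchy of Borel $\om$-CFL has length
$$\rho\quad\mbox{if }\aleph^L_{\gamma^1_2}\mbox{ is countable},\qquad\qquad \vp_{\bar\gamma}(1)\quad\mbox{otherwise}.$$
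Both cases are consistent with ZFC, and the length is never $\gamma^1_2$.

Finally we show that Borel $\om$-powers of recursive languages have rank less than $\delta^1_2$, the least ordinal which is not $\Delta^1_2$. So the ranks of $\om$-powers of one counter languages do not go up to $\gamma^1_2$, contrary to a conjecture of \cite{fl}.

Our proofs rely on Louveau's separation theorem \cite{lou}, on work of Stern \cite{st78,st84}, and on the description of Borel Wadge degrees by Kihara and Montalb\'an \cite{km}. Sets of large rank were already built from codes for countable ordinals and for levels of $L$ in \cite{kms,csw}. The main new tool is a choice of codes whose Borel complexity does not depend on the height of the coded level.

The paper is organized as follows. Sections 2 and 3 recall what we need about $\om$-CFL and topology, and section 4 introduces the relevant ordinals. Borel ranks are determined in section 5. Section 6 relates Wadge degrees to Veblen functions, and section 7 gives the length of the Wadge hierarchy. Section 8 is devoted to $\om$-powers.

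\section{$\om$-context free languages}

We refer to \cite{sta} for the theory of $\om$-languages. For a finite alphabet $X$, the sets of finite and of infinite words over $X$ are $X^\star$ and $X^\om$. The $\om$-power $V^\om$ of $V\subseteq X^\star$ is the set of infinite concatenations of non empty words of $V$.

\begin{Deff}
An $\om$-CFL is a subset of $X^\om$ accepted by a non deterministic pushdown automaton with a B\"uchi condition. It is a one counter $\om$-language if the automaton can be chosen with a single stack symbol besides the bottom symbol.
\end{Deff}

The symbols $\Si^1_n$, $\Pi^1_n$, $\Delta^1_n$ always denote the lightface classes. Every $\om$-CFL is $\Si^1_1$, uniformly in an automaton accepting it \cite{sta}.

\section{Topology}

We assume the basic results of descriptive set theory \cite{mos} and we work in ZFC. The {\it rank} of a Borel set is the least $\alpha\geq1$ such that it is in $\bS_\alpha\cup\bP_\alpha$. Products of Cantor and Baire spaces are identified recursively with $2^\om$ or with $\Pi^0_2$ subsets of $2^\om$. The complement of $A$ is denoted $A^-$.

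We write $A\leq_W B$ if $A$ is a continuous preimage of $B$. The classes of the associated equivalence $\equiv_W$ are the Wadge degrees, and $A$ is {\it self dual} if $A\equiv_W A^-$. For Borel sets, $A\leq_W B$ or $B\leq_W A^-$, and the degrees are well ordered once each is identified with the degree of the complement \cite{wad}. The {\it length} of the Wadge hierarchy of a class of Borel sets is the order type of its degrees in this well-ordering.

\begin{The}[\cite{fin06}]\label{finkel}
Every Borel $\Si^1_1$ subset of $2^\om$ is Wadge equivalent to a one counter $\om$-language.
\end{The}

Ranks and lengths are not changed by complementation, so we shall work with $\Pi^1_1$ sets. Let $(P_n)_{n\in\om}$ be the usual enumeration of the $\Pi^1_1$ subsets of $2^\om$: $x\in P_n$ iff a tree computed from $n$ and $x$ is well founded. Let $P_n^\beta$ be the set of $x$ for which this tree has rank less than $\beta$. By the boundedness theorem, $P_n$ is Borel iff $P_n=P_n^\beta$ for some $\beta<\om_1$. The set of well-orderings of subsets of $\om$ is $\WO$, and $|u|$ is the type of $u\in\WO$. The set $P_n^{|u|}$ is $\Delta^1_1(u)$, uniformly in $n$ and $u$.

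A Borel code of level $0$ describes a finite boolean combination of cylinders. A code $c$ of level $\xi\geq1$ is a sequence of codes $c_k$ of smaller levels, and it describes the $\bS_\xi$ set $B_c=\bigcup_k B_{c_k}^-$. On Borel codes, both $B_c\leq_W B_{c'}$ and its negation are $\Si^1_2$, since each says that one player has a winning strategy in the Wadge game.

\begin{The}[\cite{lou}]\label{louveau}
Let $z$ be a real and let $\xi\geq1$ be an ordinal recursive in $z$. If a $\Si^1_1(z)$ set can be separated from another one by a $\bS_\xi$ set, then it can be separated from it by a set having a code of level $\xi$ in $\Delta^1_1(z)$.
\end{The}

\begin{The}[\cite{st78}]\label{stern}
For $1\leq\xi<\om_1$, the set $\WF_\xi$ of well founded trees on $\om$ of rank less than $\om\cdot\xi$ is $\bS_{2\cdot\xi}$-complete.
\end{The}

\section{Enumerable ordinals}

We use standard facts about $L$ and forcing \cite{bar,jech}. Put $\LL=L_{\om_1}$, where $\om_1$ is computed in the universe ${\bf V}$. This is a model of $\ZFm$, set theory with collection and without the power set axiom, and $L_\zeta\prec\LL$ for unboundedly many $\zeta<\om_1$.

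A subset of $\LL$ is $\Si_n^\LL$ if it is defined over $\LL$ by a $\Si_n$ formula without parameters, and similarly for $\Pi_n^\LL$ and $\Delta_n^\LL$. A property of hereditarily countable sets is simply called $\Si_1$ if it is expressed in ${\bf V}$ by a $\Si_1$ formula without parameters. These are the properties which are $\Si^1_2$ in the codes.

A countable ordinal may be uncountable in $L$, so we shall use the following form of Shoenfield's theorem. Here $\Col(\om,\nu)=\nu^{<\om}$ is the forcing which collapses $\nu$.

\begin{Lem}\label{transfer}
Let $\psi$ be a $\Si_1$ formula, let $a\in L_\nu$ with $\om\leq\nu<\om_1$, and let $\PP$ be $\Col(\om,\nu)$ or its square. Over $L$, and also over $\LL$, $\PP$ forces $\psi(a)$ to have the truth value it has in ${\bf V}$. Consequently the $\Si_1^\LL$ sets are exactly the restrictions to $\LL$ of the $\Si_1$ properties.
\end{Lem}

\proo Let $G$ be $\PP$-generic over ${\bf V}$. The set $a$ is hereditarily countable in ${\bf V}$ and in $L[G]$. By Shoenfield's theorem, $\psi(a)$ has the same value in ${\bf V}$, ${\bf V}[G]$ and $L[G]$. Moreover $\LL[G]\prec_1L[G]$, since $\LL[G]$ consists of the sets of hereditary cardinality less than $\om_1^{\bf V}$ in $L[G]$. This proves the first assertion.

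Thus $\psi(a)$ holds iff there are $\nu<\zeta<\om_1$ such that $a\in L_\nu$ and $L_\zeta$ is a model of $\ZFm$ in which $\Col(\om,\nu)$ forces $\psi(a)$. For one direction take $L_\zeta\prec\LL$, and for the other take a generic extension of the countable model $L_\zeta$. This condition is $\Si_1^\LL$. Conversely, $\LL\models\psi(a)$ iff some countable $L_\zeta$ satisfies $\psi(a)$, and this is a $\Si_1$ property. \ep

\begin{Deff}
A countable ordinal $\alpha$ is {\bf enumerable} if $\{u\in\WO\mid |u|<\alpha\}$ is $\Si^1_2$, or equivalently if $\{\xi\mid\xi<\alpha\}$ is $\Si_1^\LL$.
\end{Deff}

\begin{Lem}\label{enum}
For a countable ordinal $\alpha$ the following are equivalent:
\begin{enumerate}
\item[(1)] $\alpha$ is enumerable.
\item[(2)] $\alpha$ is the least element of a $\Pi_1^\LL$ set of ordinals.
\item[(3)] $\alpha$ is the greatest element of a $\Si_1^\LL$ set of ordinals.
\end{enumerate}
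\end{Lem}

\proo Taking the complement gives (1)$\Rightarrow$(2), and taking the ordinals below some element of the set gives (3)$\Rightarrow$(1). If $\alpha=\min Y$ with $Y$ in $\Pi_1^\LL$, then $\alpha$ is the greatest element of $\{\xi\mid\forall\eta<\xi\ \eta\notin Y\}$, which is $\Si_1^\LL$ by collection. \ep

Let $H$ be the set of $a\in\LL$ such that $\{a\}$ is $\Si_2^\LL$. It belongs to $L$ and is countable in $L$. By \cite{csw}, $\gamma^1_2=\sup(H\cap\om_1)$. We put
$$\rho=\min(\om_1-H),\qquad\qquad\bar\gamma=\otp(H\cap\om_1).$$
If the $\eta$th element of $L$ in its canonical well-ordering $<_L$ is a pair $(a,y)$, we put $f(\eta)=a$. The partial function $f$ is $\Delta_1^\LL$. When $f(\eta)$ is defined, we have $\eta\geq2$ and all ordinals in the transitive closure of $f(\eta)$ are less than $\eta$.

\begin{Lem}\label{hull}
\begin{enumerate}
\item[(a)] Every enumerable ordinal is in $H$, and every element of $H$ is $f(\eta)$ for some enumerable $\eta$. Every non empty set which is $\Si_2$-definable over $\LL$ with parameters in $H$ meets $H$.
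\item[(b)] If $b\in H$, and $Y\subseteq b$ is $\Si_1$- or $\Pi_1$-definable over $\LL$ with parameters in $H$, then $Y\in H$.
\item[(c)] $H\cap\om_1^L=\rho$.
\end{enumerate}
\end{Lem}

\proo (a) An enumerable ordinal $\eta$ is defined by the conjunction of a $\Si_1$ and a $\Pi_1$ formula. So $\eta\in H$, and $f(\eta)\in H$ if it is defined. Let $Y=\{a\mid\exists y\,\psi(a,y)\}$ be non empty, with $\psi$ a $\Pi_1$ formula. The least $\eta$ such that the $\eta$th element of $L$ is a pair satisfying $\psi$ is enumerable, and $f(\eta)\in Y$. This proves the other two assertions, since parameters in $H$ can be replaced by their definitions.

(b) If $\psi$ defines $Y$, then $Y$ is the unique subset of $b$ in $\LL$ such that $\forall y\in Y\,\psi(y)$ and $\forall y\in b-Y\,\neg\psi(y)$. By collection this condition is $\Si_2$.

(c) If $\xi\in H$ and $0<\xi<\om_1^L$, then $H$ contains a surjection of $\om$ onto $\xi$, and hence all its values. So $H\cap\om_1^L$ is an ordinal. It is less than $\om_1^L$ because $H$ is countable in $L$. \ep

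If $\om_1^L=\om_1$ we get $\rho=\bar\gamma=\gamma^1_2$. Otherwise $\om_1^L$ is enumerable and $\rho<\bar\gamma<\om_1^L<\gamma^1_2$.

\section{Borel ranks of $\om$-CFL}

We can now state our first main result.

\begin{The}\label{ranks}
For a countable ordinal $\alpha\geq1$ the following are equivalent:
\begin{enumerate}
\item[(1)] $\alpha$ is the Borel rank of an $\om$-CFL.
\item[(2)] $\alpha$ is the Borel rank of a one counter $\om$-language.
\item[(3)] $\alpha$ is the Borel rank of a $\Pi^1_1$ set.
\item[(4)] $\alpha$ is enumerable.
\end{enumerate}
\end{The}

The first three conditions are equivalent by Theorem \ref{finkel}. We need one lemma for each direction of the remaining equivalence.

\begin{Lem}\label{sep}
The relation ``no $\bS_\xi$ set $C$ satisfies $P_n^\beta\subseteq C\subseteq P_n$'' between $n$, $\beta$ and $\xi\geq1$ is $\Si_1^\LL$. The same holds with $\bP_\xi$.
\end{Lem}

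\proo Let $u,v\in\WO$ have types $\xi$ and $\beta$. The sets $P_n^\beta$ and $P_n^-$ are $\Si^1_1(u,v)$. By Theorem \ref{louveau}, such a set $C$ exists iff some $c\in\Delta^1_1(u,v)$ is a code of level $|u|$ with $P_n^{|v|}\subseteq B_c\subseteq P_n$. This is a $\Pi^1_1$ condition, because $\Pi^1_1$ is closed under existential quantification over $\Delta^1_1(u,v)$. So its negation is $\Si^1_2$ in the codes, and Lemma \ref{transfer} applies. For $\bP_\xi$, replace $B_c$ by $B_c^-$. \ep

For the converse we must convert a $\Si_1^\LL$ set into a $\Pi^1_1$ set. It is natural to represent an element by the codes of a level $L_\theta$ which witnesses its membership. But $\theta$ may be much larger than the rank we aim at. The next lemma bounds the complexity of these codes independently of $\theta$.

For a pair $p=(\alpha,a)\in\LL$, where $\alpha$ is an ordinal, put $\delta_p=\om+2\cdot\alpha$. Call $p$ {\it small} if $L$ satisfies that the transitive closure of $\{p\}$ has cardinality at most $\aleph_\alpha$.

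\begin{Lem}\label{codes}
Let $\mathcal S$ be a $\Si_1^\LL$ set of such pairs. There are a set $\mathcal S'\subseteq\mathcal S$, containing all the small elements of $\mathcal S$, and countable models $L_{\theta_p}\ni p$ of $\ZFm$, for $p\in\mathcal S'$, with the following properties. Let $Q_p$ be the set of $E\subseteq\om\times\om$ for which there is an isomorphism $i_E$ from $(\om,E,0)$ onto $(L_{\theta_p},\in,p)$. Then:
\begin{enumerate}
\item[(a)] $\bigcup_{p\in\mathcal S'}Q_p$ is $\Pi^1_1$, uniformly in a definition of $\mathcal S$.
\item[(b)] $Q_p$ is $\bP_{\delta_p+2}$, and the sets $\{E\in Q_p\mid i_E(k)=b\}$ are $\bS_{\delta_p+1}$ relative to $Q_p$.
\end{enumerate}
\end{Lem}

\proo Let $\sigma$ be a $\Si_1$ formula defining $\mathcal S$. Say that a countable ordinal $\theta$ is {\it good} for $p=(\alpha,a)$ if $p\in L_\theta$, $L_\theta\models\ZFm+\sigma(p)$, and every element of $L_\theta$ is first order definable in $L_\theta$ from $p$ and finitely many sets of von Neumann rank less than $\om+\alpha$. Let $\mathcal S'$ be the set of pairs which have a good ordinal, and let $\theta_p$ be the least one. Clearly $\mathcal S'\subseteq\mathcal S$.

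Let $p\in\mathcal S$ be small. Choose $\xi\leq\alpha$ least such that the transitive closure of $\{p\}$ has cardinality at most $\aleph_\xi$ in $L$. Then $\aleph_\xi^L<\om_1$, and in $L$ there are exactly $\aleph_\xi$ sets of rank less than $\om+\xi$. So $\LL$ contains a surjection from a transitive set $Z$ of rank at most $\om+\alpha$ onto the transitive closure of $\{p\}$. Take the $<_L$-least such surjection. The elements definable in $\LL$ from $p$ and members of $Z$ form a countable elementary submodel, which includes $Z$ and the transitive closure of $\{p\}$. Its Mostowski collapse is some $L_\theta$, and the collapse fixes $p$ and the members of $Z$. Hence $\theta$ is good for $p$.

(a) A relation $E$ is in the union iff the following conditions hold:
\begin{itemize}
\item $E$ is well founded.
\item $(\om,E)$ satisfies $\ZFm$, the axiom of constructibility, and ``the element $0$ is a pair $(\alpha,a)$ which satisfies $\sigma$ and has no good ordinal''.
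\item Every element is definable in $(\om,E)$ from $0$ and elements which have rank less than $\om+\alpha$ in $(\om,E)$.
\end{itemize}
In the second condition, goodness is understood without the requirement of countability, so that it is absolute. The first condition is $\Pi^1_1$ and the other two are $\Delta^1_1$.

(b) Write $\delta=\delta_p$. For $b\in L_{\theta_p}$ and $k\in\om$, define a set $M_b(k)$ by recursion on $b$. A relation $E$ is in $M_b(k)$ iff
$$\forall m\,\big(m\,E\,k\rightarrow\exists b'\in b\ E\in M_{b'}(m)\big)\quad\mbox{and}\quad\forall b'\in b\ \exists m\,\big(m\,E\,k\wedge E\in M_{b'}(m)\big).$$
By induction, $M_b(k)$ is $\bP_{2\cdot r+2}$, where $r$ is the rank of $b$. So it is $\bP_\delta$ if $r<\om+\alpha$. For $E\in Q_p$, we have $E\in M_b(k)$ iff $i_E(k)=b$.

Now for each $b\in L_{\theta_p}$ fix a formula $\chi_b$ which defines $b$ from $p$ and sets $b_1,\ldots,b_l$ of rank less than $\om+\alpha$. Let $D_b(k)$ be the set of $E$ for which there are $k_1,\ldots,k_l$ such that
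$$E\in M_{b_1}(k_1)\cap\cdots\cap M_{b_l}(k_l)\quad\mbox{and}\quad(\om,E)\models\chi_b(k,0,k_1,\ldots,k_l).$$
First order conditions have finite Borel rank, so $D_b(k)$ is $\bS_{\delta+1}$. For $E\in Q_p$, we have $E\in D_b(k)$ iff $i_E(k)=b$. Finally, $E\in Q_p$ iff $\{(k,b)\mid E\in D_b(k)\}$ is the graph of an isomorphism from $(\om,E,0)$ onto $(L_{\theta_p},\in,p)$. This is a countable conjunction of $\bS_{\delta+1}$ and $\bP_{\delta+1}$ conditions. \ep

\noi{\bf Proof of Theorem \ref{ranks}.} (3)$\Rightarrow$(4). Let $P_n$ be Borel of rank $\alpha$. Since $P_n=P_n^\beta$ for large $\beta$, the set $P_n$ is not $\bS_\xi$ iff for some $\beta$ no $\bS_\xi$ set lies between $P_n^\beta$ and $P_n$. The same holds for $\bP_\xi$. By Lemma \ref{sep}, $\{\xi\mid\xi<\alpha\}$ is $\Si_1^\LL$.

(4)$\Rightarrow$(3). If $\alpha$ is recursive, there is a $\bS_\alpha$-complete $\Delta^1_1$ set. So let $\alpha=\lambda+k$, with $\lambda$ a non recursive limit ordinal and $k$ finite. Then $\lambda$ is enumerable, since $\xi<\lambda$ iff $\xi+k<\alpha$. Apply Lemma \ref{codes} to the set of pairs $(\xi,0)$ with $1\leq\xi<\lambda$, which are all small, and put
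\begin{equation}\label{setA}
A=\bigcup_{1\leq\xi<\lambda}Q_{(\xi,0)}\times\WF_\xi .
\end{equation}
This set is $\Pi^1_1$, because a well-ordering of type $\xi$ can be read arithmetically from any $E\in Q_{(\xi,0)}$. The $\xi$th piece has rank at most $\om+2\cdot\xi+2<\lambda$, so $A$ is $\bS_\lambda$. By Theorem \ref{stern}, every Borel set of rank less than $\lambda$ reduces to $A$.

For a set $B$, let $\exists B$ and $\forall B$ be the sets of sequences having some term, respectively all terms, in $B$. These operations preserve $\Pi^1_1$. The set $\exists A$ is $\bS_\lambda$-complete, the set $\forall\exists A$ is $\bP_{\lambda+1}$-complete, the set $\exists\forall\exists A$ is $\bS_{\lambda+2}$-complete, and so on. Thus we reach rank $\lambda+k$. \ep

We next describe the set of ranks. An ordinal $\alpha$ is {\it $\Pi^1_2$-reflecting} \cite{ra} if every second order $\Pi^1_2$ sentence with parameters which holds in $L_\alpha$ also holds in some $L_\beta$, $\beta<\alpha$, containing the parameters. The least such $\alpha>0$ is denoted $\pi^1_2$. The argument for (b) below is reminiscent of the one for gaps in the clockable ordinals \cite{hl}.

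\begin{The}\label{gaps}
\begin{enumerate}
\item[(a)] The set of Borel ranks of $\om$-CFL has order type $\rho$.
\item[(b)] For every $\alpha<\gamma^1_2$ there is $\beta>\alpha$, with $\beta+\alpha<\gamma^1_2$, such that no $\om$-CFL has its Borel rank in $[\beta,\beta+\alpha]$.
\item[(c)] The least non null ordinal which is not the Borel rank of an $\om$-CFL is $\pi^1_2$, and $\delta^1_2<\pi^1_2<\gamma^1_2$.
\end{enumerate}
\end{The}

\proo Let $\mathcal R\subseteq H$ be the set of enumerable ordinals, and let $(\sigma_n)$ list the $\Si_1$ formulas. Put $Y_\beta=\{(n,\xi)\mid\xi\leq\beta,\ \LL\models\sigma_n(\xi)\}$. As in Lemma \ref{hull}(b), the map $\beta\mapsto Y_\beta$ is $\Si_2^\LL$. An ordinal $\xi\leq\beta$ is enumerable iff, for some $n$, it is the least ordinal with $(n,\xi)\notin Y_\beta$. So the map $\beta\mapsto\mathcal R\cap(\beta+1)$ is $\Si_2^\LL$ too.

(a) For $\beta\in H$, the order type of $\mathcal R\cap(\beta+1)$ is in $H$ and is countable in $L$. Hence it is less than $\rho$, and $\otp(\mathcal R)\leq\rho$. Conversely let $0<\xi<\rho$. There is an enumerable $\eta$ such that $f(\eta)$ is a surjection of $\om$ onto $\xi$. For each $k$, the ordinal $\om^\eta+f(\eta)(k)$ is the greatest element of the $\Si_1^\LL$ set
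$$\{\om^{\eta'}+f(\eta')(k)\mid\eta'\leq\eta,\ f(\eta')\mbox{ is a function from }\om\mbox{ into }\eta'\}.$$
So $\mathcal R$ contains the interval $[\om^\eta,\om^\eta+\xi)$, and $\otp(\mathcal R)\geq\xi$.

(b) We may assume $\alpha\in H$. The set of $\beta>\alpha$ such that $\mathcal R\cap[\beta,\beta+\alpha]=\emptyset$ is $\Si_2$-definable from $\alpha$. It is non empty because $\mathcal R$ is countable. So it has an element in $H$.

(c) Let $\kappa$ be the least ordinal outside $\mathcal R$. Then $\kappa<\gamma^1_2$ by (b), and $\kappa<\om_1^L$. Call $\sigma$ {\it stable} if $L_\sigma\prec_1\LL$. We recall two facts \cite[Chapter V]{bar}. The least stable ordinal is $\delta^1_2$. If $\sigma<\om_1^L$, every ordinal below the least stable ordinal greater than $\sigma$ is $\Si_1$-definable from $\sigma$.

We claim that $\kappa$ is stable. Otherwise the supremum $\sigma$ of the stable ordinals below $\kappa$, which is $0$ or stable, is less than $\kappa$. So $\sigma$ is enumerable, and $\kappa=h(\sigma)$ for some $\Si_1^\LL$ partial function $h$ on ordinals. By stability, $h$ maps $\sigma$ into $\sigma$. Then $\kappa$ is the greatest element of the $\Si_1^\LL$ set $\{h(\xi)\mid\xi\leq\sigma\}$, a contradiction. Since stability is $\Pi_1^\LL$, the ordinal $\delta^1_2$ is enumerable, and so $\kappa>\delta^1_2$.

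Suppose that $L_\kappa\models\chi(a)$, where $\chi$ is $\Pi^1_2$. Then $a$ is the $\xi$th element of $L$ for some $\xi<\kappa$, and $\xi$ is the least ordinal satisfying some $\Pi_1$ formula $\psi$ in $\LL$. Consider the ordinals $\beta$ for which there is $\xi'<\beta$ such that:
\begin{itemize}
\item $\LL\models\psi(\xi')$ and $L_\beta\models\forall\eta<\xi'\,\neg\psi(\eta)$;
\item the $\xi'$th element $a'$ of $L$ is in $L_\beta$, and $L_\beta\models\chi(a')$.
\end{itemize}
They form a $\Pi_1^\LL$ set, by Lemma \ref{transfer} and collection. This set contains $\kappa$ by stability. As $\kappa$ is not enumerable, it contains some $\beta<\kappa$. The first condition forces $\xi'=\xi$, so $L_\beta\models\chi(a)$. Thus $\kappa$ is $\Pi^1_2$-reflecting.

No ordinal $\alpha\leq\om$ is reflecting. If $\om<\alpha<\kappa$, then $\alpha$ is enumerable. So ``$\om$ exists, and no well-ordering of $\om$ isomorphic to the ordinals has type less than $\alpha$'' can be written as a $\Pi^1_2$ sentence without parameters. It holds in $L_\alpha$ and in no smaller level. Hence $\kappa=\pi^1_2$. \ep

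The construction also gives the exact form of the undecidability theorem of \cite{fin03}.

\begin{Cor}
The problem whether an effectively given $\om$-CFL is Borel is many-one equivalent to the set of $\Si_2$ sentences true in $L_{\om_1}$.
\end{Cor}

\proo The statement $\exists\beta\ P_n=P_n^\beta$ is $\Si_2^\LL$ by Lemma \ref{transfer}. Conversely let $\exists y\,\psi(y)$ be a sentence with $\psi$ in $\Pi_1$. Let $I$ be the $\Si_1^\LL$ set of $\xi\geq1$ such that none of the first $\xi$ elements of $L$ satisfies $\psi$. Form the union (\ref{setA}) over $\xi\in I$. If the sentence holds, then $I$ is countable and $A$ is Borel. Otherwise $A$ has sections of unbounded rank and is not Borel. A $\Pi^1_1$ index of $A$ is computable from $\psi$. From it, the construction of \cite{fin06}, which is effective (see \cite{fin09}), gives a one counter $\om$-language which is Borel iff $A$ is. \ep

\section{Wadge degrees and Veblen functions}

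The aim of this section is to show that the position of a Borel set in the Wadge hierarchy has a finite description which is absolute. We use the terms of Kihara and Montalb\'an \cite{km}, in the notation of \cite{ks}.

The constants $0$ and $1$ are {\it atoms}. If $T$ is a term and $\alpha<\om_1$, then $s_\alpha(T)$ is an atom. If $a$ is an atom and $F$ is a countable set of terms, then $a\cdot F$ is a {\it term}, and $a\cdot\emptyset$ is identified with $a$. The dual $\bar T$ is obtained from $T$ by exchanging $0$ and $1$. Terms carry a quasi-order, given by the following recursion, which is absolute for transitive models.
\begin{enumerate}
\item[(i)] $0$ and $1$ are incomparable, $s_\alpha(0)\equiv0$ and $s_\alpha(1)\equiv1$.
\item[(ii)] $s_\alpha(S)\leq s_\beta(T)$ means $S\leq T$ if $\alpha=\beta$, $s_\alpha(S)\leq T$ if $\alpha>\beta$, and $S\leq s_\beta(T)$ if $\alpha<\beta$.
\item[(iii)] $a\cdot F\leq b\cdot G$ iff either $a\leq b$ and $S\leq b\cdot G$ for all $S\in F$, or $a\cdot F\leq T$ for some $T\in G$.
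\end{enumerate}

\begin{The}[\cite{km}, see {\cite[Section 2]{ks}}]\label{kimo}
To each term $T$ corresponds a non self dual Borel set $\mu(T)\subseteq\om^\om$, with $\mu(\bar T)\equiv_W\mu(T)^-$, such that:
\begin{enumerate}
\item[(a)] $S\leq T$ iff $\mu(S)\leq_W\mu(T)$.
\item[(b)] Every Borel set is Wadge equivalent to a countable join $\bigoplus_{T\in F}\mu(T)$.
\item[(c)] $A\leq_W\mu(s_\alpha(T))$ iff $A$ is the preimage of $\mu(T)$ under a $\bS_{1+\om^\alpha}$-measurable function.
\end{enumerate}
\end{The}

The set $\mu(T)$ is built by an explicit recursion on $T$, which yields a Borel code for it from any real coding $T$. So the relation $B_c\equiv_W\mu(T)$ is $\Si_1$.

Number the dual pairs of classes of terms in increasing order, starting from $1$, and let $d(T)$ be the number of $T$. We call it the {\it degree} of $T$. Then $d(S)<d(T)$ iff $S\leq T$ and $S\leq\bar T$. Also $d(S)=d(T)$ iff $S\equiv T$ or $S\equiv\bar T$.

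Recall that $\vp_0(\xi)=\om^\xi$, and that for $\alpha>0$ the function $\vp_\alpha$ enumerates the common fixed points of the $\vp_\beta$, $\beta<\alpha$. Write $\Om=\om_1$ and $\Theta=\vp_\Om(1)$. For $u\geq2$ put $u^*=u-1$ if $u$ is finite, $u^*=u+1$ if $u=\lambda+k$ with $k$ finite and $\lambda$ of cofinality $\om$, and $u^*=u$ otherwise. Then $u\mapsto\Om\cdot u^*$ enumerates the ordinals of uncountable cofinality. For $\alpha<\Om$ put $e_\alpha(1)=1$, and for $u\geq2$ put
$$e_0(u)=\vp_0(\Om\cdot u^*),\qquad\qquad e_\alpha(u)=\vp_\alpha(\Om+\Om\cdot u^*)\quad(\alpha\geq1).$$
The range $C_\alpha$ of $e_\alpha$ consists of $1$ and of the values of $\vp_\alpha$ of uncountable cofinality, except that $\Om$ is omitted when $\alpha\geq1$. The formulas show that $C_{\alpha+1}$ is the set of fixed points of $e_\alpha$. So for $\alpha\geq1$, $C_\alpha$ is the set of common fixed points of the $e_\beta$, $\beta<\alpha$.

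The next lemma is a form of Wadge's computation \cite{wad}; see also \cite{dup}. We derive the exact statement which we need.

\begin{Lem}\label{arith}
The degrees of terms are the ordinals $w$ with $1\leq w<\Theta$. Moreover:
\begin{enumerate}
\item[(a)] Define $S+b\cdot G=b\cdot(\{S+U\mid U\in G\}\cup\{S,\bar S\})$ by recursion. Then $d(S+T)=d(S)+d(T)$.
\item[(b)] If the $d(S_k)$ are strictly increasing, then $d(0\cdot\{S_k\mid k\in\om\})=\sup_kd(S_k)$.
\item[(c)] $d(s_\alpha(T))=e_\alpha(d(T))$.
\item[(d)] Every degree $w>1$ is the sum of two smaller degrees, or has cofinality $\om$, or is $e_\alpha(u)$ for some $\alpha<\Om$ and $u<w$.
\end{enumerate}
\end{Lem}

\proo (a) Both $S$ and $\bar S$ are below $S+T$, so $d(S+T)>d(S)$. Rule (iii) then shows by induction that $S+T\leq S+T'$ iff $T\leq T'$. Now let $d(b\cdot G)>d(S)$. By induction, each $U\in G$ with $d(U)>d(S)$ is equivalent to some $S+T_U$. The other members of $G$ are below $S$ or $\bar S$. If $G'$ is the set of these $T_U$, rule (iii) gives $b\cdot G\equiv S+b\cdot G'$. So $T\mapsto S+T$ is an isomorphism, up to equivalence, onto the terms of degree greater than $d(S)$.

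(b) The supremum $w$ is at most the degree of the given term, so $w=d(b\cdot G)$ for some term $b\cdot G$. Every atom is above $0$ or $1$, and by duality we may assume $0\leq b$. Then $0\cdot\{S_k\mid k\in\om\}\leq b\cdot G$ by (iii).

(c) and (d). Let $D$ be the set of degrees. By (ii), $s_\alpha$ induces a strictly increasing map $\hat e_\alpha:D\rightarrow D$, and $\hat e_\beta\circ\hat e_\alpha=\hat e_\alpha$ for $\beta<\alpha$.

The {\it labels} of $a\cdot F$ are $a$ and the labels of the members of $F$. By (iii), a term is below an atom iff all its labels are. Let $b$ be an atom with $d(b)>1$. Then $d(T)<d(b)$ iff all labels of $T$ have degree less than $d(b)$. This property is preserved by the operations in (a) and (b). So $d(b)$ is closed under addition and does not have cofinality $\om$, that is, $d(b)\in C_0$.

Conversely let $w\in C_0\cap D$, $w>1$. Choose a term $a\cdot F$ of degree $w$ with no proper subterm of degree $w$. The members of $F$ have degree less than $w$, so they are all below some $S$ with $d(S)<w$. Then $a\cdot F\leq S+a$, hence $w\leq d(S)+d(a)$ and $d(a)=w$. So our term is an atom $s_\beta(U)$ with $d(U)\neq w$. We have proved:
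\begin{equation}\label{atom}
\mbox{every }w>1\mbox{ in }C_0\cap D\mbox{ is }\hat e_\beta(u)\mbox{ for some }\beta\mbox{ and some }u<w.
\end{equation}

We show by induction that $\hat e_\alpha$ has range $C_\alpha\cap D$, and hence agrees with $e_\alpha$. The case $\alpha=0$ has just been done. Let $\alpha\geq1$. The values of $\hat e_\alpha$ are fixed by all $e_\beta$, $\beta<\alpha$, so they are in $C_\alpha$. If $w>1$ is in $C_\alpha\cap D$, write $w=\hat e_\beta(u)$ as in (\ref{atom}). Then $w$ is not fixed by $\hat e_\beta$, so $\beta\geq\alpha$ and $w$ is a value of $\hat e_\alpha$. This proves (c), and (d) follows from (\ref{atom}).

Finally, the degrees $e_\alpha(2)$ are cofinal in $\Theta$. By (d), $\Theta$ is not a degree. \ep

A {\it notation} is a finite expression built from countable ordinals and a symbol $\Om$ by $+$ and the functions $\vp_\alpha$, $\alpha<\om_1$. Notations belong to $\LL$. An ordinal $\kappa$ is {\it strongly critical} if $\vp_\kappa(0)=\kappa$. If such a $\kappa$ exceeds all ordinals occurring in $t$, let $t[\kappa]$ be the value of $t$ when the symbol $\Om$ is read as $\kappa$. We write $|t|=t[\om_1]$. By the theory of Veblen normal forms \cite{sch}, the values $t[\kappa]$ are exactly the ordinals below $\vp_\kappa(1)$, and the truth of $t[\kappa]\leq t'[\kappa]$ does not depend on $\kappa$. In particular the relation $|t|\leq|t'|$ is $\Delta_1^\LL$.

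\begin{Lem}\label{absolute}
The relation $d(T)=|t|$ between terms and notations is $\Si_1$.
\end{Lem}

\proo Let $M$ be a countable transitive model of a large enough finite part of ZFC, and let $\kappa=\om_1^M$. The map $j:t[\kappa]\mapsto|t|$ is strictly increasing on $\vp_\kappa(1)$. It is the identity below $\kappa$, it sends $\kappa$ to $\Om$, and it commutes with $+$ and with the $\vp_\alpha$, $\alpha<\kappa$.

We claim that, for a limit ordinal $w$, $j$ is continuous at $w$ if $w$ has cofinality $\om$ in $M$, and $j(w)$ has cofinality $\Om$ otherwise. This is clear for $w\leq\kappa$, and we proceed by induction. If $w=u+v$ with $u,v<w$, apply the claim to $v$. Otherwise $w=\vp_\alpha(v)$ with $\alpha<\kappa<v<w$. If $v$ is a limit, apply the claim to $v$. If $v=v'+1$, then $w$ is the supremum of the set generated from $\vp_\alpha(v')+1$ by $+$ and the $\vp_\beta$, $\beta<\alpha$. This set is countable in $M$, and for the same reason its image is cofinal in $j(w)$. The claim follows.

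The claim gives $j(u^*)=j(u)^*$, where $u^*$ is computed in $M$. Also $j(\kappa\cdot v)=\Om\cdot j(v)$, by the Cantor normal form of $v$ and the identity $\kappa\cdot\om^\xi=\om^{\kappa+\xi}$. Hence $j(e_\alpha^M(u))=e_\alpha(j(u))$.

We now prove that $d(T)=j(d^M(T))$ for all terms $T$ of $M$, by induction on $w=d^M(T)$. Since the quasi-order is absolute, it suffices to treat one term for each $w$. For $w=1$ take the term $0$. For $w>1$ apply Lemma \ref{arith}(d) in $M$. It gives a term of degree $w$ obtained from terms of smaller degrees by one of the operations (a), (b), (c) of that lemma. The same formula computes its degree in ${\bf V}$, and $j$ commutes with the corresponding operation on ordinals.

By reflection, it follows that $d(T)=|t|$ iff some such $M$ satisfies $d(T)=|t|$. This is a $\Si_1$ condition. \ep

For a Borel set $A$ put $d(A)=\min\{d(T)\mid A\leq_W\mu(T)\}$. If $A\equiv_W\bigoplus_{T\in F}\mu(T)$, then rule (iii) gives $d(A)=\min(d(0\cdot F),d(1\cdot F))$. With Lemma \ref{transfer} we obtain:

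\begin{Cor}\label{degree}
The relation $d(P_n^\beta)=|t|$ is $\Si_1^\LL$.
\end{Cor}

\section{The length of the Wadge hierarchy of $\om$-CFL}

Our second main result is the following.

\begin{The}\label{length}
Let $\ell$ be the length of the Wadge hierarchy of Borel $\om$-CFL, or equivalently of Borel one counter $\om$-languages, or of Borel $\Si^1_1$ sets.
\begin{enumerate}
\item[(a)] If $\aleph^L_{\gamma^1_2}<\om_1$, then $\ell=\rho$.
\item[(b)] If $\aleph^L_{\gamma^1_2}\geq\om_1$, then $\ell=\vp_{\bar\gamma}(1)$.
\end{enumerate}
\end{The}

Put $\mathcal W=\{d(P_n)\mid P_n\mbox{ is Borel}\}$. Each value of $d$ is taken on one non self dual pair and on at most one self dual Wadge degree. So Theorem \ref{finkel} gives
$$\otp(\mathcal W)\leq\ell\leq2\cdot\otp(\mathcal W).$$
The ordinals in the theorem are limits, so the factor $2$ will play no role. Put $\Theta_H=\{|t|\mid t\mbox{ is a notation in }H\}$.

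\begin{Lem}\label{upper}
$\mathcal W\subseteq\Theta_H$ and $\otp(\Theta_H)=\vp_{\bar\gamma}(1)$.
\end{Lem}

\proo Let $P_n$ be Borel. The set of notations $t$ such that $P_n=P_n^\beta$ and $d(P_n^\beta)=|t|$ for some $\beta$ is non empty. It is $\Si_2^\LL$ by Corollary \ref{degree}, so it meets $H$.

By Lemma \ref{hull}, $H\prec_1\LL$. So the Mostowski collapse of $H$ commutes with the Veblen functions and preserves the comparison of notations, and its height $\bar\gamma$ is a limit of strongly critical ordinals. It maps the notations in $H$ onto the notations whose ordinals are below $\bar\gamma$. Thus $\Theta_H$ is isomorphic to the set of values $t[\bar\gamma]$, which is $\vp_{\bar\gamma}(1)$. \ep

For case (a) we use an argument of Stern \cite{st84}; see also \cite[Section 5]{csw}.

\begin{Lem}\label{few}
Assume $\alpha\geq1$ and $\aleph^L_{\alpha+1}<\om_1$. If for every $\beta<\om_1$ some $\bS_\alpha$ set lies between $P_n^\beta$ and $P_n$, then $P_n$ is $\bS_\alpha$.
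\end{Lem}

\proo Define sets $K_\xi$ in $L$ as follows. $K_0$ is the set of codes of level $0$. For $\xi\geq1$, $K_\xi$ is the set of all constructible subsets of $\bigcup_{\eta<\xi}\{\eta\}\times K_\eta$. By GCH in $L$, the sets $K_\xi$ with $\xi\leq\alpha$ have cardinality at most $\aleph_{\alpha+1}$ in $L$, so they are countable. Put $[0,k]=B_k$, and for $k\in K_\xi$ with $1\leq\xi\leq\alpha$ put $[\xi,k]=\bigcup_{(\eta,k')\in k}[\eta,k']^-$. This is a $\bS_\xi$ set.

Fix $\beta$. The statement ``$c$ is a code of level $\alpha$ and $P_n^\beta\subseteq B_c\subseteq P_n$'' is $\Si_1$, and some $c$ satisfies it. By Lemma \ref{transfer}, there are a countable $L_\zeta\prec\LL$, a forcing $\PP=\Col(\om,\nu)\in L_\zeta$ and a name $\dot c\in L_\zeta$ such that $\dot c^g$ satisfies it for every $g\in\nu^\om$ generic over $L_\zeta$. These $g$ form a dense $G_\delta$ set.

Suppose that a condition $q$ forces over $L_\zeta$ that $\dot a$ is a code of level $\xi$, and that $q$ decides $\dot a$ if $\xi=0$. We define $k(q,\xi,\dot a)\in K_\xi$ by a recursion carried out in $L$. If $\xi=0$, it is the decided value. Otherwise it is the set of all pairs $(\eta,k(r,\eta,\dot a_m))$ which are defined, where $\eta<\xi$, $r$ extends $q$, and $\dot a_m$ is the canonical name of the $m$th component of $\dot a$. By induction on $\xi$,
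$$y\in[\xi,k(q,\xi,\dot a)]\quad\mbox{iff}\quad\{g\supset q\mid g\mbox{ is generic and }y\in B_{\dot a^g}\}\mbox{ is not meager}.$$
Indeed, a countable union of Borel sets is non meager above $q$ iff one of them is comeager above some $r$ extending $q$. We may extend $r$ further to decide the level of the relevant component, and its value if this level is $0$.

So the set $[\alpha,k(\emptyset,\alpha,\dot c)]$ lies between $P_n^\beta$ and $P_n$. Since $K_\alpha$ is countable, a single $k\in K_\alpha$ serves for unboundedly many $\beta$. Then $P_n=[\alpha,k]$. \ep

\noi{\bf Proof of Theorem \ref{length}(a).} Theorem \ref{gaps}(a) gives $\ell\geq\rho$. Let $\alpha\geq1$ be an ordinal in $H$, and put $I=\{n\mid P_n\in\bS_\alpha\}$. By Lemmas \ref{few} and \ref{sep}, $I$ is $\Pi_1$-definable from $\alpha$, so $I\in H$. By Lemma \ref{hull}(a) there is $\beta\in H$ with $P_n=P_n^\beta$ for all $n\in I$. By Corollary \ref{degree} and Lemma \ref{hull}(b), the prewellordering $d(P_m^\beta)\leq d(P_n^\beta)$ of $I$ belongs to $H$. Its length is in $H$ and is countable in $L$, so it is less than $\rho$.

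The rank of each Borel $P_n$ is in $H$ by Theorem \ref{ranks}. So every proper initial segment of $\mathcal W$ is contained in $\{d(P_n)\mid n\in I\}$ for some such $\alpha$. Hence $\otp(\mathcal W)\leq\rho$. \ep

We now assume $\aleph^L_{\gamma^1_2}\geq\om_1$. Since $\gamma^1_2$ is a countable limit ordinal in which the enumerable ordinals are cofinal, we can fix an enumerable $\alpha_0$ with $\aleph^L_{\alpha_0}\geq\om_1$. Put $\beta_0=\alpha_0+2$. Let $\mathcal E$ be the set of ordinals $w\geq1$ of the form $\max\{|t|\mid t\in N\}$, where $N$ is a countable $\Si_1^\LL$ set of notations.

\begin{Lem}\label{realize}
For every $w\in\mathcal E$ there is a Borel $\Pi^1_1$ set $A$ with $e_{\beta_0}(w)<d(A)\leq e_{\beta_0}(w+1)$.
\end{Lem}

\proo Let $N$ witness that $w\in\mathcal E$; we may assume that $|t|\geq1$ for all $t\in N$. For $\beta\leq\beta_0$ and $t\in N$, let $R(\beta,t,c)$ say that
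$$B_c\equiv_W\mu(s_\beta(T))\oplus\mu(s_\beta(\bar T))\quad\mbox{for some term }T\mbox{ with }d(T)=|t|.$$
This is $\Si_1$ by Lemma \ref{absolute}. Some $c$ satisfies it, and the $\Si_1$ statement that two solutions code sets which are not Wadge equivalent is false.

Take $\nu$ with $(\beta,t)\in L_\nu$, and put $\PP=\Col(\om,\nu)$. By Lemma \ref{transfer} there are names $\dot c$ and $\dot\tau$ such that, over $\LL$:
\begin{itemize}
\item $\PP$ forces $R(\beta,t,\dot c)$;
\item $\PP\times\PP$ forces that $\dot\tau$ is a strategy in the Wadge game which reduces the set coded by the left copy of $\dot c$ to the set coded by the right copy.
\end{itemize}
The same holds over some $L_\zeta\prec\LL$. Call $v=(\beta,t,\nu,\zeta,\dot c,\dot\tau)$ a {\it presentation} of $(\beta,t)$ if $L_\zeta$ is a model of $\ZFm$ which contains the other entries and satisfies these two forcing statements. This notion is $\Delta_1^\LL$.

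We first show that the generic sets of a presentation reduce uniformly to one of them. Let $G_v\subseteq\nu^\om$ be the $G_\delta$ set of generics over $L_\zeta$. Fix $g_0\in G_v$ and put $C_v=B_{\dot c^{g_0}}$. Let $(D_k)$ list the dense open subsets of $\PP\times\PP$ in $L_\zeta$.

Given $g\in G_v$, build $h(g)\in\nu^\om$ by finite extensions. At step $k$, extend the current condition to some $q$ such that $(g{\upharpoonright}m,q)\in D_k$ for some $m$. Then extend $q$ to some $r$ such that $(r,g_0{\upharpoonright}m')\in D_k$ for some $m'$. This is possible because $g$ and $g_0$ are generic. If we always take the first solution in a fixed enumeration of $\om\times\PP$, then $h$ is continuous. The pairs $(g,h(g))$ and $(h(g),g_0)$ are generic for $\PP\times\PP$. Being a winning strategy in a Borel game is $\Pi^1_1$, hence absolute. So
$$\Phi_v(g,y)=\dot\tau^{h(g),g_0}\big(\dot\tau^{g,h(g)}(y)\big)$$
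is continuous on $G_v\times\om^\om$, and $y\in B_{\dot c^g}$ iff $\Phi_v(g,y)\in C_v$.

We now define $A$. Let $\mathcal S$ be the set of pairs $p=(\alpha,v)$ such that $\alpha\leq\alpha_0$ and $v$ is the $<_L$-least presentation of some $(\beta,t)$ with $\beta\leq\beta_0$ and $t\in N$. This set is countable and $\Si_1^\LL$. Its elements with $\alpha=\alpha_0$ are all small. Apply Lemma \ref{codes}, and for $p=(\alpha,v)\in\mathcal S'$ put
$$Z_p=\{(E,x,y)\in Q_p\times\om^\om\times\om^\om\mid i_E\circ x\in G_v\},$$
$$A_p=\{(E,x,y)\in Z_p\mid y\in B_{\dot c^g}\mbox{ for }g=i_E\circ x\}.$$
The sets $Z_p$ are pairwise disjoint. Let $A=\bigcup_pA_p$, viewed as a subset of $2^\om$. For $E\in\bigcup_pQ_p$, the genericity of $i_E\circ x$ and the code $\dot c^g$ are uniformly arithmetical in $(E,x)$. So $A$ is $\Pi^1_1$.

Take $\alpha=\alpha_0$, $\beta=\beta_0$ and $|t|=w$. Then some section of $A$ is Wadge equivalent to the join of a dual pair of degree $e_{\beta_0}(w)$. This gives the lower bound, once we know that $A$ is Borel.

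For the upper bound, let $d(U)=w+1$ and $\lambda=\om^{\beta_0}$. For all $p\in\mathcal S'$ we have $\delta_p+3<\lambda$ and $\delta_p+\lambda=\lambda$. Since $e_\beta(|t|)<e_{\beta_0}(w+1)$, each $C_v$ reduces to $\mu(s_{\beta_0}(U))$. So $C_v=\Psi_v^{-1}(\mu(U))$ for some $\bS_\lambda$-measurable $\Psi_v$. By Lemma \ref{codes}(b), the map $(E,x)\mapsto i_E\circ x$ is $\bS_{\delta_p+1}$-measurable on $Q_p\times\om^\om$. Hence $Z_p$ is $\bP_{\delta_p+2}$, and the map
$$(E,x,y)\mapsto\Psi_v(\Phi_v(i_E\circ x,y))$$
is $\bS_\lambda$-measurable on $Z_p$. The complement of $\bigcup_pZ_p$ has rank at most $\om+2\cdot\alpha_0+3<\lambda$, and we send it to a point outside $\mu(U)$. Together these maps form a $\bS_\lambda$-measurable function, under which $A$ is the preimage of $\mu(U)$. So $A$ is Borel, and $d(A)\leq e_{\beta_0}(w+1)$ by Theorem \ref{kimo}(c). \ep

It remains to see that $\mathcal E$ is long enough. A notation in $H$ is computed from an enumerable ordinal, but the approximations to that ordinal may give notations of too large a value. We compensate by placing each enumerable ordinal in a more significant position than the notation it computes.

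\begin{Lem}\label{lower}
$\otp(\mathcal E)\geq\otp(\Theta_H)$.
\end{Lem}

\proo For $w<\Theta$ and $\eta\leq\Om$ put $\langle w,\eta\rangle=\vp_0(\vp_1(\Om+w)+\eta)$. These ordinals are powers of $\om$, and they are ordered lexicographically by $(w,\eta)$.

Call a sequence $\vec\eta=(\eta_0,\ldots,\eta_k)$ of countable ordinals {\it descending} if $f(\eta_0),\ldots,f(\eta_k)$ are notations whose values satisfy $w_0>\cdots>w_k$. In that case put
$$o(\vec\eta)=\vp_{\eta_0}(\Om+1)+\langle w_0,\eta_1\rangle+\cdots+\langle w_{k-1},\eta_k\rangle+\langle w_k,\Om\rangle .$$
We have $\eta_0\geq2$, and all ordinals occurring in $f(\eta_0)$ are below $\eta_0$. So $\langle w_0,\Om\rangle<\vp_{\eta_0}(\Om+1)$, and the sum is a Cantor normal form. Two facts follow. On descending sequences of a given length, $o$ is increasing for the lexicographic order. And $o$ strictly decreases when a descending sequence is extended.

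Suppose that $\vec\eta$ is descending and that all $\eta_i$ are enumerable. The descending sequences $(\eta'_0,\ldots,\eta'_k)$ with $\eta'_i\leq\eta_i$ for all $i$ form a countable $\Si_1^\LL$ set. So do the notations for their values under $o$ given by the displayed formula. The greatest of these values is $o(\vec\eta)$. Hence $o(\vec\eta)\in\mathcal E$.

For such sequences we prove, by induction on $w_k$, that
$$\otp(\mathcal E\cap o(\vec\eta))\geq\otp(\Theta_H\cap w_k).$$
Let $w<w_k$ be in $\Theta_H$. By Lemma \ref{hull}(a), $w=|f(\eta)|$ for some enumerable $\eta$. Then $o(\vec\eta,\eta)$ is an element of $\mathcal E$ below $o(\vec\eta)$. By the induction hypothesis, the left side is at least $\otp(\Theta_H\cap w)+1$. As $w$ was arbitrary, the inequality follows.

Finally, every element of $\Theta_H$ is the value $w_0$ of some such sequence of length one. \ep

\noi{\bf Proof of Theorem \ref{length}(b).} Lemma \ref{realize} gives a strictly increasing map from $\mathcal E$ into $\mathcal W$. By Lemmas \ref{lower} and \ref{upper}, $\otp(\mathcal W)=\vp_{\bar\gamma}(1)$. \ep

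\begin{Cor}
\begin{enumerate}
\item[(a)] If $\om_1^L=\om_1$, then $\ell=\vp_{\gamma^1_2}(1)>\gamma^1_2$. If ${\bf V}=L$, then $\ell=\vp_{\delta^1_3}(1)$.
\item[(b)] If $\om_1^L<\om_1$, then $\ell<\om_1^L<\gamma^1_2$. If $\om_1$ is inaccessible in $L$, for instance if $0^\sharp$ exists, then $\ell=\rho$.
\item[(c)] If ZFC is consistent, it does not decide whether the Wadge hierarchy of Borel $\om$-CFL is longer than the sequence of their Borel ranks.
\end{enumerate}
\end{Cor}

\proo Parts (a) and (b) follow from Theorem \ref{length} and the last lines of section 4, together with the equality $\gamma^1_2=\delta^1_3$ in $L$ \cite{kms}. Here $\delta^1_3$ is the least ordinal which is not $\Delta^1_3$.

For (c), the ranks have order type $\rho$, and $\ell>\rho$ in $L$. It remains to obtain case (a) of Theorem \ref{length} without large cardinals. Take $\kappa$ with $L_\kappa\prec_2L$, so that $\kappa=\aleph_\kappa^L$, and force over $L$ with $\Col(\om,\kappa)$. In the extension $L_\kappa\prec_1\LL\prec_1L$. Hence every $\Si_2$ formula with a solution in $\LL$ has a solution in $L_\kappa$, which remains a solution in $\LL$. So $H\subseteq L_\kappa$ and $\aleph^L_{\gamma^1_2}\leq\kappa<\om_1$. \ep

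\section{$\om$-powers of finitary languages}

Every $\om$-CFL is a finite union of sets $U.V^\om$ with $U$ and $V$ context free \cite{sta}, and there is a non Borel $\om$-power of a one counter language \cite{fin03}. Finkel and Lecomte \cite[Section 6]{fl} conjectured that the Borel ranks of such $\om$-powers go up to $\gamma^1_2$. In fact they stop before the first gap of Theorem \ref{gaps}. The proof uses the natural rank on the complement of an $\om$-power, which was studied by Lecomte \cite{lec}.

\begin{Pro}
If $V\subseteq X^\star$ is recursive and $V^\om$ is Borel, then the rank of $V^\om$ is less than $\delta^1_2$.
\end{Pro}

\proo For $x\in X^\om$, let $T(x)$ be the tree of finite sequences of non empty words of $V$ whose concatenation is a prefix of $x$. Then $x\notin V^\om$ iff $T(x)$ is well founded. The subtree of $T(x)$ at any node is $T(x')$ for some suffix $x'$ of $x$. So the ranks of the well founded trees $T(x)$ form an initial segment of $\om_1$. This segment is countable by the boundedness theorem.

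The set of $u\in\WO$ such that no $T(x)$ is well founded of rank exactly $|u|$ is therefore non empty. It is $\Pi^1_1$, so it has a $\Delta^1_2$ element $u$. Now $x\notin V^\om$ iff $T(x)$ is well founded of rank less than $|u|$. Thus $V^\om$ is $\Delta^1_1(u)$. Its Borel rank is recursive in $u$, and hence less than $\delta^1_2$. \ep

\section{Concluding remarks and further work}

We have found the set of Borel ranks of $\om$-CFL and the length of their Wadge hierarchy. By Theorem \ref{finkel}, these results hold for every class of $\om$-languages which contains the one counter $\om$-languages and is contained in $\Si^1_1$.

We have not listed the individual Wadge degrees of $\om$-CFL. For instance, for each enumerable $\alpha\geq1$ the proof of Theorem \ref{ranks} gives an $\om$-CFL which is complete for one of the classes $\bS_\alpha$ and $\bP_\alpha$. It remains to determine for which $\alpha$ both classes have a complete $\om$-CFL.

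It also remains to decide whether the bound $\delta^1_2$ of section 8 is optimal for $\om$-powers of one counter languages.

\end{document}
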